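\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BN}{\mathcal{BN}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Mukai's program via slope stability]{Mukai's program for curves on a K3 surface\\ via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh proved that a K3 surface with Picard group generated by a curve $C$ of genus $g\geq 11$, $g\neq 12$, is a Fourier--Mukai partner of a Brill--Noether locus of vector bundles on $C$, and is determined by $C$. We give a short proof in which slope stability of sheaves replaces Bridgeland stability. One argument covers all these genera, including those with $g-1$ prime.
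\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that a K3 surface of Picard rank one can be recovered from a hyperplane section, in the way proposed by Mukai \cite[Section 10]{Muk01}. We work over $\mathbb{C}$. The theorem is due to Feyzbakhsh, who proved it in \cite{FeyI} when $g-1$ is composite and in \cite{FeyII} when $g-1$ is prime.

\begin{Thm}\label{thm.main}
Let $X$ be a K3 surface whose Picard group is generated by an ample class $H$, and let $C\in|H|$ be a possibly singular curve of arithmetic genus $g\geq 11$, $g\neq 12$. Then $X$ can be recovered from $C$ as a (twisted) Fourier--Mukai partner of a Brill--Noether locus of vector bundles on $C$. Every K3 surface of Picard rank one and genus $g$ that contains $C$ is isomorphic to $X$.
\end{Thm}

Write $p\coloneqq g-1$, which need not be prime. Fix an integer $m\geq 2$ such that
\begin{equation}\label{eq.m}
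m\nmid p+1\qquad\text{and}\qquad (m-1)p\geq m(2m+1).
\end{equation}
For every genus in Theorem \ref{thm.main}, the least positive integer not dividing $g$ will do (Lemma \ref{lem.m}). Set
\[
d\coloneqq\gcd(m,p),\qquad v\coloneqq\tfrac1d\,(m^2,mH,p),\qquad h\coloneqq\tfrac1d\,(m^2+p).
\]
The Mukai vector $v$ is primitive and isotropic. So the moduli space $M_{X,H}(v)$ of Gieseker semistable sheaves of class $v$ is a K3 surface; see \cite[Theorem 1.4]{Muk87} and \cite[Chapter 10, Theorem 2.7 and Corollary 3.5]{Huy}. On the curve, let $\BN$ be the Brill--Noether scheme of semistable vector bundles $F$ of rank $m^2/d$ and degree $2pm/d$ with $h^0(F)\geq h$.

\begin{Thm}\label{thm.iso}
For $X$ and $C$ as above and any $m$ satisfying \eqref{eq.m}, restriction to $C$ defines an isomorphism of schemes
\[
\psi\colon M_{X,H}(v)\rightarrow\BN,\qquad E\mapsto E|_C.
\]
\end{Thm}

If $p$ is prime and $m$ is the least non-divisor of $p+1$, then $d=1$ and this is \cite[Theorem 1.2]{FeyII}. If $p=rs$ with $r\geq2$ and $s\geq\max\{r,5\}$, the choice $m=r$ gives $v=(r,H,s)$ and \cite[Theorem 1.2]{FeyI}. In Section \ref{sec.FM} we deduce Theorem \ref{thm.main} by identifying $X$ with a moduli space of twisted sheaves on $\BN$ that is defined in terms of $C$ alone.

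The main difficulty is the surjectivity of $\psi$. Given $F\in\BN$, we take the kernel $K$ of the evaluation map $H^0(F)\otimes\cO_X\to F$, as Lazarsfeld \cite{Laz} did for line bundles. Cutting the Harder--Narasimhan filtration of $K$ at two slopes, we write $m(h-h^0(F))$ as a sum of three non-negative terms; this is identity \eqref{eq.key}. All three must vanish. It follows that the quotient of $H^0(F)\otimes\cO_X$ by the maximal destabilising subsheaf of $K$ is a stable bundle that restricts to $F$.

\begin{Rem}
Mukai carried out his program for general curves of genus $11$ \cite{Muk96}, and Arbarello, Bruno and Sernesi extended it to general pairs $(X,C)$ of higher genus $g\equiv3\pmod 4$ \cite{ABS}. The proofs in \cite{FeyI,FeyII}, and their generalisations by Feyzbakhsh \cite{FeyIII} and by Cheng, Li and Wu \cite{CLW}, locate walls in the space of Bridgeland stability conditions and bound $h^0(F)$ by the length of a Harder--Narasimhan polygon. That bound has an error term, which has to be controlled by estimates on lattice polygons. In \cite[Lemmas 4.5--4.9]{FeyII} this requires separate computations for small primes. Identity \eqref{eq.key} is linear and has no error term.

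We use no result of these papers, but we owe several ideas to \cite{FeyI,FeyII}. The three classes \eqref{eq.classes} appear there, and Lemma \ref{lem.positive} is a form of the root-free region of \cite[Lemma 4.2]{FeyII}. Lemma \ref{lem.map} is an elementary counterpart of the bound on the first wall in \cite[Proposition 4.4]{FeyII}. The two $\Ext^1$ vanishings that control $d\psi$ are those of \cite[Proposition 4.3]{FeyII}, and Theorem \ref{thm.main} is deduced by the construction of \cite[Theorem 1.3]{FeyI}. Our proof that $E|_C$ is stable uses the elementary modification from Bogomolov's restriction theorem \cite[Section 7.3]{HL}.
\end{Rem}

\section{Slope stability on K3 surfaces}

We first fix notation, following \cite{HL,Huy}, and then prove the one numerical fact on which the paper rests. Throughout, $\Pic(X)=\mathbb{Z}H$ and $H^2=2p$.

\subsection{Slopes and Mukai vectors}
The Mukai vector of a coherent sheaf $G$ is $v(G)=(r,cH,s)$, where $r=r(G)$ is the rank, $cH=c(G)H$ is the first Chern class, and $s=\chi(G)-r$. It vanishes only if $G=0$. The slope is $\mu(G)=c/r$, and torsion sheaves have slope $+\infty$. A $\mu$-stable torsion-free sheaf is simple, so Riemann--Roch and Serre duality give
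\begin{equation}\label{eq.mukai}
\tfrac12\,v(G)^2=pc^2-rs\geq-1.
\end{equation}

Let $\mu^+(G)$ and $\mu^-(G)$ be the largest and smallest slopes in the Harder--Narasimhan filtration of $G$. Let $G_{>t}$ and $G_{\geq t}$ be the terms of this filtration that collect the slopes $>t$ and $\geq t$; both contain the torsion of $G$. We say that $G$ \emph{has slopes in} $[a,b]$ if $G=0$ or $a\leq\mu^-(G)\leq\mu^+(G)\leq b$. Such a sheaf is torsion-free, and its Harder--Narasimhan filtration can be refined so that the quotients are torsion-free and $\mu$-stable. We call the quotients of any such refinement the \emph{stable factors} of $G$.

If $G'\subset G$, then $\mu^+(G')\leq\mu^+(G)$. If $G'\to G$ is surjective at the generic point of $X$, then $\mu^-(G)\geq\mu^-(G')$. In particular, subsheaves of a trivial bundle have $\mu^+\leq0$, and its quotients have $\mu^-\geq0$.

\subsection{Three linear forms}

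\begin{Lem}\label{lem.m}
If $g\geq11$ and $g\neq12$, the least positive integer $m$ not dividing $g$ satisfies \eqref{eq.m}.
\end{Lem}

\begin{proof}
The inequality in \eqref{eq.m} reads $p\geq 2m+3+\frac{3}{m-1}$. If $g$ is odd, then $m=2$ and it says $p\geq10$. If $g$ is even, then $m\geq3$, so it suffices to show that $p\geq2m+5$, that is, $m\leq\frac g2-3$. The integer $\frac g2-3\geq4$ divides $g$ only if it divides $6$. This happens only for $g=18$, where $m=4$.
\end{proof}

From now on $m$ is any integer satisfying \eqref{eq.m}; in particular $p>m$. Consider the slopes
\[
\alpha\coloneqq\frac1m-1\ <\ \beta\coloneqq-\frac mp\ <\ 0\ <\ \gamma\coloneqq\frac1m.
\]
The primitive isotropic classes of positive rank with these slopes are
\begin{equation}\label{eq.classes}
v_\alpha=\tfrac1d\big(m^2,(m-m^2)H,p(m-1)^2\big),\qquad
v_\beta=\tfrac1d\big(p,-mH,m^2\big),\qquad v_\gamma=v.
\end{equation}
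We have $v_\beta+v_\gamma=h\,v(\cO_X)$. If $v(E)=v_\gamma$, then $v(E(-H))=v_\alpha$.

For $a<b$ in $\{\alpha,\beta,\gamma\}$, define the linear form
\[
\ell_{ab}(r,cH,s)\coloneqq p(a+b)c-pab\,r-s,
\]
and write $\ell_{ab}(G)$ for $\ell_{ab}(v(G))$. In the plane with coordinates $(x,y)=(c/r,s/r)$, it is the equation of the chord of the parabola $y=px^2$ over $[a,b]$. Expanding the definition gives
\begin{align}
r\,\ell_{ab}&=p(c-ar)(br-c)+(pc^2-rs),\label{eq.chord}\\
\ell_{\alpha\gamma}&=\ell_{\beta\gamma}+p(\beta-\alpha)(\gamma r-c),\label{eq.right}\\
\ell_{\alpha\gamma}&=\ell_{\alpha\beta}+p(\gamma-\beta)(c-\alpha r),\label{eq.left}
\end{align}
as well as
\begin{equation}\label{eq.values}
\ell_{ab}(v_a)=\ell_{ab}(v_b)=0,\qquad \ell_{\beta\gamma}(\cO_X)=0,\qquad \ell_{\alpha\beta}(\cO_X)=-m.
\end{equation}

\begin{Lem}\label{lem.positive}
Let $a<b$ belong to $\{\alpha,\beta,\gamma\}$, and let $G$ have slopes in $[a,b]$. Then $\ell_{ab}(G)\geq0$. If equality holds, the class of each stable factor of $G$ is a positive integer multiple of $v_a$ or $v_b$, except that $\cO_X$ may also be a factor when $[a,b]=[\beta,\gamma]$.
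\end{Lem}

\begin{proof}
By additivity we may assume that $G$ is $\mu$-stable, of class $(r,cH,s)$. By \eqref{eq.right} and \eqref{eq.left}, the statement for $[\alpha,\gamma]$ follows from those for $[\beta,\gamma]$ and $[\alpha,\beta]$, so we treat only these two intervals.

Suppose first that $\mu(G)$ is an endpoint. By \eqref{eq.mukai} and \eqref{eq.chord}, we need only exclude $rs-pc^2=1$. If $\mu(G)=\gamma$, this equation reads $c(ms-pc)=1$, which forces $c=1$ and $m\mid p+1$. The case $\mu(G)=\alpha$ follows by twisting by $H$. If $\mu(G)=\beta$, the equation reads $r(s+mc)=1$. This forces $r=1$, but $\beta$ is not an integer.

Now suppose that $a<\mu(G)<b$, and put $P\coloneqq p(c-ar)(br-c)$. By \eqref{eq.mukai} and \eqref{eq.chord}, we have $r\,\ell_{ab}(G)\geq P-1$.

For $[a,b]=[\beta,\gamma]$, the number $mP=(pc+mr)(r-mc)$ is a product of two positive integers. The first exceeds $m$ if $c>0$, and the second exceeds $m$ if $c<0$. If $c=0$, then $P=r^2$. Hence $\ell_{\beta\gamma}(G)\geq0$, with equality only if $v(G)=(1,0,1)$, that is, $G\cong\cO_X$.

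For $[a,b]=[\alpha,\beta]$, we have $mP=AB$ with positive integers $A=mc+(m-1)r$ and $B=-pc-mr$. Since $c\leq-1$, condition \eqref{eq.m} gives
\[
m(A+B)>mA+(m-1)B=-c\big((m-1)p-m^2\big)\geq m(m+1).
\]
Thus $AB\geq A+B-1>m$, and $\ell_{\alpha\beta}(G)>0$.
\end{proof}

\begin{Lem}\label{lem.vertices}
Let $b\in\{\beta,\gamma\}$.
\begin{itemize}
\item[(a)] A $\mu$-semistable sheaf of class $v_\alpha$, $v_\beta$ or $v_\gamma$ is $\mu$-stable and locally free.
\item[(b)] If $G$ has slopes in $[\alpha,b]$ and $v(G)=v_\alpha+v_b$, then $G_{\geq b}$ is $\mu$-stable of class $v_b$.
\item[(c)] If $A$ and $B$ are $\mu$-stable of classes $v_\alpha$ and $v_b$ respectively, then $\Ext^1(B,A)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $G$ be such a sheaf, and let $\ell$ be the form of an interval that has $\mu(G)$ as an endpoint. Then $\ell(G)=0$. By Lemma \ref{lem.positive}, the class of each stable factor is a positive integer multiple of $v(G)$, so there is only one factor. The locally free sheaf $G^{\vee\vee}$ is $\mu$-stable of the same slope, so $0\leq\ell(G^{\vee\vee})=-\operatorname{length}(G^{\vee\vee}/G)$.

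(b) Since $\ell_{\alpha b}(G)=0$, Lemma \ref{lem.positive} shows that $v(G_{\geq b})$ is a multiple of $v_b$ and that $v(G/G_{\geq b})$ is a multiple of $v_\alpha$. As $v_\alpha$ and $v_b$ are linearly independent, $v(G_{\geq b})=v_b$. Now apply (a).

(c) Part (b) applies to any extension $0\to A\to G\to B\to0$. The subsheaf $G_{\geq b}$ is not contained in $A$, because $b>\alpha$. So $G_{\geq b}\to B$ is a non-zero map between $\mu$-stable sheaves of the same class. It is therefore an isomorphism, and the extension splits.
\end{proof}

\section{A sharp bound for the number of global sections}

The curve $C$ is integral, since $H$ generates $\Pic(X)$. We regard sheaves on $C$ as sheaves on $X$. A sheaf $F$ of rank $k$ on $C$ has $v(F)=(0,kH,\chi(F))$, so
\[
\ell_{\alpha\gamma}(F)=p(\alpha+\gamma)k-\chi(F).
\]
It has rank $m^2/d$ and degree $2pm/d$ exactly when $v(F)=v_\gamma-v_\alpha$, and then $\ell_{\alpha\gamma}(F)=0$. Hence a torsion-free sheaf on $C$ of this class is semistable (resp.\ stable) if and only if $\ell_{\alpha\gamma}\geq0$ (resp.\ $\ell_{\alpha\gamma}>0$) on all its non-zero proper subsheaves.

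In this section $F$ is a semistable torsion-free sheaf on $C$ of class $v_\gamma-v_\alpha$. We first extend the semistability inequality to sheaves on $X$ that map to $F$.

\begin{Lem}\label{lem.map}
Let $\varphi\colon G\to F$ be a morphism of coherent sheaves on $X$ such that $\mu^-(G)\geq\alpha$ and $\mu^+(\ker\varphi)\leq\gamma$. Then $\ell_{\alpha\gamma}(G)\geq0$.
\end{Lem}

\begin{proof}
Put $T\coloneqq G_{>\gamma}$ and $N\coloneqq T\cap\ker\varphi$. The equation of $C$ annihilates $F$, so multiplication by it defines a map $T(-H)\to N$, which is an isomorphism away from $C$. Therefore $\mu^-(N)\geq\mu^-(T)-1>\alpha$. So both $N$ and $G/T$ have slopes in $[\alpha,\gamma]$, and $\ell_{\alpha\gamma}$ is non-negative on them by Lemma \ref{lem.positive}. It is non-negative on $T/N\subset F$ by semistability. The claim is the sum of these three inequalities.
\end{proof}

Let $V\coloneqq H^0(F)$ and $n\coloneqq\dim V$. Define $K$ and $Q$ by the exact sequence
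\[
0\rightarrow K\rightarrow V\otimes\cO_X\xrightarrow{\ \mathrm{ev}\ }F\rightarrow Q\rightarrow0,
\]
and set
\[
S\coloneqq K_{\geq\beta},\qquad E\coloneqq(V\otimes\cO_X)/S.
\]
Note that $\mu^+(K)\leq0$ and $H^0(K)=0$.

\begin{Prop}\label{prop.bound}
We have $h^0(F)\leq h$. If equality holds, then $\mathrm{ev}$ is surjective, $S$ and $E$ are $\mu$-stable bundles of classes $v_\beta$ and $v$, and $\mathrm{ev}$ induces an isomorphism $E|_C\cong F$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} We show that $\mu^+(E)\leq\gamma$ and $\mu^+(K)\leq\beta$.

Put $T\coloneqq E_{>\gamma}$. The sheaves $S$, $T$ and $E/T$ are the quotients of a filtration of $V\otimes\cO_X$, so \eqref{eq.values} gives
\begin{equation}\label{eq.first}
\ell_{\beta\gamma}(S)+\ell_{\beta\gamma}(T)+\ell_{\beta\gamma}(E/T)=0.
\end{equation}
Since $S$ has slopes in $[\beta,0]$ and $E/T$ has slopes in $[0,\gamma]$, the first and third terms are non-negative by Lemma \ref{lem.positive}.

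Suppose that $T\neq0$. The kernel $K/S$ of $E\to F$ is torsion-free with $\mu^+<\beta$. So the torsion of $T$ embeds in $F$, and it has $c>0$ unless it is zero. The other Harder--Narasimhan factors of $T$ have slope $>\gamma$. Hence $c(T)-\gamma r(T)>0$. Lemma \ref{lem.map} applies to $T\to F$, and with \eqref{eq.right} it gives
\[
\ell_{\beta\gamma}(T)=\ell_{\alpha\gamma}(T)+p(\beta-\alpha)\big(c(T)-\gamma r(T)\big)>0.
\]
This contradicts \eqref{eq.first}. Thus $T=0$, which means that $E$ is torsion-free with $\mu^+(E)\leq\gamma$.

Now \eqref{eq.first} gives $\ell_{\beta\gamma}(S)=0$. By Lemma \ref{lem.positive}, each stable factor of $S$ is $\cO_X$ or has slope $\beta$. If $S\neq0$, its first factor is a subsheaf of $K$ of slope $\mu^+(K)$, and it is not $\cO_X$ because $H^0(K)=0$. Hence $\mu^+(K)\leq\beta$.

\medskip
\textbf{Step 2.} We show that $n\leq h$.

Put $S'\coloneqq K_{\geq\alpha}$ and $G\coloneqq(V\otimes\cO_X)/S'$. By Step 1, $S'$ has slopes in $[\alpha,\beta]$, so $\ell_{\alpha\beta}(S')\geq0$. There is an exact sequence
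\[
0\rightarrow K/S'\rightarrow G\rightarrow F\rightarrow Q\rightarrow0
\]
with $\mu^-(G)\geq0$ and $\mu^+(K/S')<\alpha$, so $\ell_{\alpha\gamma}(G)\geq0$ by Lemma \ref{lem.map}. Consider the class
\[
u\coloneqq v(F)-v(G)=v(Q)-v(K/S').
\]
The second expression shows that
\[
e\coloneqq c(u)-\alpha r(u)=c(Q)+\big(\alpha r(K/S')-c(K/S')\big)\geq0,
\]
with equality only if $K=S'$ and $Q$ has finite length. The first expression gives $\ell_{\alpha\gamma}(u)=-\ell_{\alpha\gamma}(G)$. Since $v(F)=h\,v(\cO_X)-v_\alpha-v_\beta$, it also gives
\[
u=(h-n)\,v(\cO_X)-v_\alpha-v_\beta+v(S'),
\]
so $\ell_{\alpha\beta}(u)=-m(h-n)+\ell_{\alpha\beta}(S')$ by \eqref{eq.values}. Evaluating \eqref{eq.left} on $u$, we obtain
\begin{equation}\label{eq.key}
m(h-n)=\ell_{\alpha\beta}(S')+\ell_{\alpha\gamma}(G)+p(\gamma-\beta)\,e.
\end{equation}
Each term on the right is non-negative, so $n\leq h$.

\medskip
\textbf{Step 3.} Suppose that $n=h$, so that all three terms vanish.

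From $e=0$ we see that $K=S'$ and that $Q$ has finite length. This length equals $-\ell_{\alpha\gamma}(u)=\ell_{\alpha\gamma}(G)=0$, so $\mathrm{ev}$ is surjective. Thus $K$ has slopes in $[\alpha,\beta]$ and class $v_\alpha+v_\beta$. By Lemma \ref{lem.vertices}, $S$ is a $\mu$-stable bundle of class $v_\beta$. It follows that $v(E)=h\,v(\cO_X)-v_\beta=v$. By Step 1, $E$ is $\mu$-semistable, so it too is a $\mu$-stable bundle. Finally, $E|_C\to F$ is a surjection between sheaves of the same class $v_\gamma-v_\alpha$, hence an isomorphism.
\end{proof}

\section{The Brill--Noether locus}

We now prove the two theorems. Both proofs end with the following standard criterion.
\begin{itemize}
\item[$(*)$] Let $f$ be a morphism from a smooth projective surface to a quasi-projective scheme. If $f$ is bijective on closed points and on Zariski tangent spaces, then it is an isomorphism.
\end{itemize}
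Indeed, $f$ is a surjective closed immersion. The target therefore has dimension two at each point. Its tangent spaces are two-dimensional, so it is smooth, and in particular reduced.

\subsection{The restriction map}
By Lemma \ref{lem.vertices}(a), the points of $M_{X,H}(v)$ are exactly the $\mu$-stable bundles of class $v$.

\begin{Prop}\label{prop.restriction}
For every $E\in M_{X,H}(v)$, the bundle $E|_C$ is stable of class $v_\gamma-v_\alpha$, and $h^0(E|_C)=h$.
\end{Prop}

\begin{proof}
The class is read off from $0\to E(-H)\to E\to E|_C\to0$. Let $F'\subset E|_C$ be a subsheaf, and let $G\subset E$ be its preimage. Since $E(-H)\subset G\subset E$, the sheaf $G$ has slopes in $[\alpha,\gamma]$. Lemma \ref{lem.positive} gives $\ell_{\alpha\gamma}(F')=\ell_{\alpha\gamma}(G)\geq0$. The classes $v(G)$, $v_\alpha$ and $v_\gamma$ have the same rank, so equality forces $v(G)\in\{v_\alpha,v_\gamma\}$. Then $F'=0$ or $F'=E|_C$. Hence $E|_C$ is stable.

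Since $\alpha<0<\gamma$, stability gives $H^0(E(-H))=0$ and $H^2(E)=\Hom(E,\cO_X)^*=0$. Thus $h^0(E|_C)\geq h^0(E)\geq\chi(E)=h$. Proposition \ref{prop.bound} gives the opposite inequality.
\end{proof}

By Propositions \ref{prop.bound} and \ref{prop.restriction}, every $F\in\BN$ is stable and has $h^0(F)=h$. So $\BN$ lies in the moduli space of stable bundles, where it carries the usual determinantal scheme structure. \'Etale locally near $F$, the cohomology of a universal family is computed by a matrix with $h$ columns that vanishes at $F$, and the entries of this matrix cut out $\BN$. In particular, the tangent space $T_F\BN$ consists of the first-order deformations of $F$ to which all sections of $F$ extend.

\begin{proof}[Proof of Theorem \ref{thm.iso}]
Since $M_{X,H}(v)$ is reduced, Proposition \ref{prop.restriction} shows that restriction defines a morphism $\psi$ to $\BN$. It is surjective by Proposition \ref{prop.bound}.

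For $E_1,E_2\in M_{X,H}(v)$, Lemma \ref{lem.vertices}(c) gives $\Ext^1(E_1,E_2(-H))=0$. So an isomorphism $E_1|_C\cong E_2|_C$ lifts to a non-zero map $E_1\to E_2$, which is an isomorphism by stability. Thus $\psi$ is injective. For $E_1=E_2=E$, the same vanishing shows that
\[
d\psi\colon H^1(X,E^\vee\otimes E)\rightarrow T_{E|_C}\BN\subset H^1\big(C,(E^\vee\otimes E)|_C\big)
\]
is injective.

By $(*)$, it remains to show that $d\psi$ is surjective. Take $F\in\BN$, with $V$, $K$, $S$ and $E$ as in Proposition \ref{prop.bound}. Let $D=\operatorname{Spec}\mathbb{C}[\epsilon]/(\epsilon^2)$, and let $\widetilde F$ be a bundle on $C\times D$ representing a vector in $T_F\BN$. Extending a basis of $V$ to sections of $\widetilde F$ gives a map $V\otimes\cO_{X\times D}\to\widetilde F$, which is surjective by Nakayama's lemma. As a tangent vector to the Quot scheme, this quotient corresponds to some $f\in\Hom(K,F)$. Its kernel consists of the local sections $x+\epsilon y$ such that $x\in K$ and $y\in V\otimes\cO_X$ maps to $f(x)$ in $F$.

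Lemma \ref{lem.vertices}(c) gives $\Ext^1(S,E(-H))=0$, so $f|_S$ lifts to some $f'\in\Hom(S,E)$. In the same way, $f'$ defines a $D$-flat quotient $V\otimes\cO_{X\times D}\to\widetilde E$ that deforms $E$. Its kernel consists of the $x+\epsilon y$ such that $x\in S$ and $y$ maps to $f'(x)$ in $E$, so it is contained in the previous kernel. We obtain a surjection $\widetilde E|_{C\times D}\to\widetilde F$ between vector bundles of the same rank. It is an isomorphism, so $\widetilde F$ lies in the image of $d\psi$.
\end{proof}

\subsection{The Fourier--Mukai partner}\label{sec.FM}
The rest of the argument uses only the following general facts.
\begin{itemize}
\item[(i)] The K3 surface $M=M_{X,H}(v)$ satisfies $H^2(M,\mathbb{Z})\cong v^\perp/\mathbb{Z}v$ as Hodge structures \cite[Theorem 1.5]{Muk87}. In particular, it has Picard rank one.
\item[(ii)] There is a universal sheaf on $X\times M$, twisted by a Brauer class $\theta$ on $M$. Any such sheaf is the kernel of an equivalence $D^b(M,\theta^{-1})\to D^b(X)$ \cite[Theorem 1.2]{Cal}. Passing to the inverse and dualising, it is also the kernel of an equivalence $D^b(X)\to D^b(M,\theta)$.
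\item[(iii)] Semistable twisted sheaves with a fixed Hilbert polynomial have a projective coarse moduli space \cite[Theorem 2.1]{Yos}. As usual, its tangent space at a stable sheaf $A$ is $\Ext^1(A,A)$.
\item[(iv)] (Mukai's lemma \cite[Lemma 2.7]{HMS}.) Let $0\to A\to U\to B\to0$ be an exact sequence of twisted sheaves on a K3 surface with $\Hom(A,B)=0$. Then $\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(U,U)$.
\end{itemize}

By Theorem \ref{thm.iso} and (i), $Y\coloneqq\BN$ is a K3 surface whose Picard group has an ample generator $H'$. As $Y$ parametrises stable bundles, there is a universal bundle $\cE$ on $C\times Y$, twisted by a Brauer class $\theta$ on $Y$. It is unique up to tensoring with a twisted line bundle from $Y$. Fix a point $q_0\in C$ and put $W\coloneqq\cE|_{q_0\times Y}$. As in \cite{Yos}, we define the stability of a $\theta$-twisted sheaf $A$ using the Hilbert polynomial of $A\otimes W^\vee$ with respect to $H'$, and we set
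\[
v(A)\coloneqq\frac{\ch(A\otimes W^\vee)}{\sqrt{\ch(W\otimes W^\vee)}}\sqrt{\operatorname{td}(Y)}\ \in\ \mathbb{Q}\oplus\mathbb{Q}H'\oplus\mathbb{Q}.
\]
Riemann--Roch then reads $\chi(A,B)=-\langle v(A),v(B)\rangle$. Let $M^\theta_{Y,H'}(w)$ be the moduli space of semistable $\theta$-twisted sheaves of class $w\coloneqq v(W)$. Its definition involves only the curve $C$.

\begin{Prop}\label{prop.FM}
There are an equivalence $D^b(X)\simeq D^b(Y,\theta)$ and an isomorphism $X\cong M^\theta_{Y,H'}(w)$ that sends each $q\in C$ to $\cE|_{q\times Y}$.
\end{Prop}

\begin{proof}
Identify $Y$ with $M_{X,H}(v)$ via $\psi$, and let $\cU$ be a twisted universal bundle on $X\times Y$. Its restriction to $C\times Y$ is universal for $\BN$. After tensoring with a twisted line bundle from $Y$, we may therefore assume that $\cU|_{C\times Y}=\cE$. By (ii), $\cU$ defines an equivalence $D^b(X)\simeq D^b(Y,\theta)$, which sends $\cO_x$ to the bundle $\cU_x\coloneqq\cU|_{x\times Y}$ of class $w$. So the $\cU_x$ are simple and pairwise non-isomorphic, and the Kodaira--Spencer maps $T_xX\to\Ext^1(\cU_x,\cU_x)$ are bijective. Moreover $w^2=0$. As the middle component of $w$ is zero by definition, $w=(\operatorname{rk}W,0,0)$.

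We show that $\cU_x$ is stable, following Mukai \cite[Proposition 3.14]{Muk87}. If it is not, there is an exact sequence $0\to A\to\cU_x\to B\to0$ of non-zero torsion-free sheaves with $\Hom(A,B)=0$. Indeed, if $\cU_x$ is not semistable, take for $A$ its maximal destabilising subsheaf. If it is strictly semistable, choose a stable subsheaf $A_0$ with the same reduced Hilbert polynomial, and take for $A$ a maximal subsheaf that is an iterated extension of copies of $A_0$. In this case $A\neq\cU_x$, since otherwise $\cU_x\twoheadrightarrow A_0\hookrightarrow\cU_x$ would be a non-scalar endomorphism.

We have $v(A)^2\leq\ext^1(A,A)-2$, and likewise for $B$. Since $\ext^1(\cU_x,\cU_x)=2$, fact (iv) shows that $v(A)^2$ and $v(B)^2$ are non-positive and not both zero. On the other hand, we can write $v(A)=(a,cH',s)$ and $v(B)=(b,-cH',-s)$ with $a,b>0$, and then
\[
\frac{v(A)^2}{a}+\frac{v(B)^2}{b}=\Big(\frac1a+\frac1b\Big)c^2H'^2\geq0.
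\]
This contradiction proves stability.

Thus $x\mapsto\cU_x$ is a morphism $X\to M^\theta_{Y,H'}(w)$ that is injective, and bijective on tangent spaces. Suppose that a semistable sheaf $A$ of class $w$ is isomorphic to no $\cU_x$. Then $\Hom(\cU_x,A)$ and $\Ext^2(\cU_x,A)$ vanish for all $x$, by stability and Serre duality. So does $\Ext^1(\cU_x,A)$, because $w^2=0$. Under the equivalence, $A$ corresponds to a non-zero object of $D^b(X)$ orthogonal to every $\cO_x$, which is impossible. Hence the morphism is surjective, and $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Choose $m$ as in Lemma \ref{lem.m}. Proposition \ref{prop.FM} recovers $X$ as the Fourier--Mukai partner $M^\theta_{Y,H'}(w)$ of $Y=\BN$. Let $X'$ be another K3 surface of Picard rank one and genus $g$ that contains $C$. By adjunction $C^2=2g-2$ on $X'$, so $C$ generates $\Pic(X')$. Proposition \ref{prop.FM} therefore applies to $X'$ with the same $Y$, $\cE$ and $w$. It gives $X'\cong M^\theta_{Y,H'}(w)\cong X$.
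\end{proof}

\end{document}
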